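\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1}\quad}{\hfill$\square$\par}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{A Direct Proof of Two Constructions of\\ Complementary Sequence Pairs over $4^q$-QAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Xue and Gong gave two constructions of Golay complementary pairs of length $2^m$ over $4^q$-QAM. Their offsets are built from a factorization of $q$, and they contain the generalized cases I--V of Li and of Liu, Li and Guan. The original proof builds three families of para-unitary matrices and then extracts Boolean functions from them. We prove both constructions together, for sequences and for arrays, from the definition of the autocorrelation. The distributive law writes each entry as a product of scalars, and one pairing, which does not depend on the offset, cancels the correlation sum term by term. The proof uses no matrices, generating functions, induction or earlier complementarity theorem.
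\end{abstract}

\section{Introduction}

Two sequences form a Golay complementary pair (GCP) \cite{Golay} when their aperiodic autocorrelations cancel at every nonzero shift. Members of such pairs have small peak envelope power, which makes them useful in multicarrier transmission \cite{Popovic}. Davis and Jedwab \cite{DJ} described the standard polyphase pairs of length $2^m$ by generalized Boolean functions (GBFs).

Over quadrature amplitude modulation (QAM), one takes a weighted sum of quaternary standard sequences that differ by suitable offsets. Such offsets were found for $16$-QAM by Chong, Venkataramani and Tarokh \cite{Chong}, and for $64$-QAM by Lee and Golomb \cite{Lee}. For $4^q$-QAM, Li \cite{Li} obtained the generalized cases I--III, and Liu, Li and Guan \cite{Liu} the generalized cases IV--V. Zeng and Zhang \cite{Zeng} gave a brief proof of cases I--III.

A second line of work is recursive. Budi\v{s}in and Spasojevi\'c \cite{BS13,BS18} generated GCPs from para-unitary (PU) matrices and expressed each sequence element as a product of entries of unitary matrices. \c{S}ahin and Yang \cite{SY} derived separate amplitude and phase functions from a recursion. Wang, Xue and Gong \cite{WXG} combined PU matrices with the array viewpoint of Fiedler, Jedwab and Parker \cite{FJP} to obtain two explicit families of offsets containing all of cases I--V. Their proof takes three sections and two appendices and passes through six auxiliary theorems. The later framework in \cite{XWG} also rests on PU matrices and quotes the extraction theorem of \cite{WXG}.

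In this paper, we give a direct proof of the two main theorems of \cite{WXG}. It has two steps.
\begin{enumerate}
\item The weighted sum defining an entry factors into a sign, a linear phase, and functions of two adjacent bits that are conjugated when both bits are complemented. Everything that the second construction adds to the first goes into the linear phase.
\item A term of the correlation sum involves two bit strings. Complementing their whole common initial segment reverses the contribution of the sign and preserves that of each other factor.
\end{enumerate}
Since one pairing serves all factors, the number of factors and their relative positions play no role.

Several ingredients are borrowed. Pairing terms at the first differing bit is the method of Davis and Jedwab \cite{DJ}, who complement the single preceding bit. As we recall them, the proofs in \cite{Chong,Li,Liu} adapt this method to QAM, also with several bits complemented, so we claim no priority for the pairing as a device. Products of the type in the first step, with two free boundary bits, appear in \cite{BS13,BS18}, where their complementarity is proved by recursion. Arbitrary linear phases go back at least to \cite{Bud90}. The conjugation symmetry and the expansion by digits occur in matrix form in \cite[Lemma 1, Theorems 5 and 6]{WXG}. Our contribution is the proof as a whole: we read the product directly from the stated offsets, absorb both cases of the second construction into a linear phase, and apply the pairing to one factor at a time.

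Section 2 fixes the notation, and Section 3 states the two constructions. Sections 4 and 5 carry out the two steps of the proof. Section 6 compares it with the earlier arguments.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $q$ and $m$ are positive integers, $\xi=\sqrt{-1}$, and $\overline{z}$ is the complex conjugate of $z$.
\item $\bm{x}=(x_1,\dots,x_m)\in\{0,1\}^m$, and $\pi$ is a permutation of $\{1,\dots,m\}$.
\item The `fake' variables $x_{\pi(0)}$ and $x_{\pi(m+1)}$ have the value $0$.
\item An arrow marks a vector in $\Z_4^q$, with entries indexed by $0\le p<q$. The all-one vector is $\vec{1}$.
\end{itemize}

\subsection{Golay Complementary Pairs}

An array $F:\{0,1\}^m\to\C$ is read as a sequence of length $2^m$ by placing $F(\bm{x})$ at position $y=\sum_{j=1}^m x_j2^{j-1}$. The aperiodic autocorrelations of the sequence and of the array are
\[
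C_F(\tau)=\sum_{y'-y=\tau}F(y')\overline{F(y)}\quad(\tau\in\Z),
\qquad
C_F(\bm{\tau})=\sum_{\bm{x}'-\bm{x}=\bm{\tau}}F(\bm{x}')\overline{F(\bm{x})}\quad(\bm{\tau}\in\Z^m).
\]
The pair $\{F,G\}$ is a GCP if $C_F(\tau)+C_G(\tau)=0$ for all $\tau\ne0$. It is a \emph{Golay array pair} (GAP) if $C_F(\bm{\tau})+C_G(\bm{\tau})=0$ for all $\bm{\tau}\ne\bm{0}$. Every GAP is a GCP, because $C_F(\tau)$ is the sum of $C_F(\bm{\tau})$ over the vectors with $\sum_j\tau_j2^{j-1}=\tau$.

\subsection{GCPs over QAM}

A \emph{standard} GBF over $\Z_4$ is a function
\[
f(\bm{x})=2\sum_{j=1}^{m-1}x_{\pi(j)}x_{\pi(j+1)}+\sum_{j=1}^m c_jx_j+c_0,
\qquad c_0,\dots,c_m\in\Z_4.
\]
Together with an \emph{offset} $\vec{s}(\bm{x})=(s^{(p)}(\bm{x}))_p$ and a \emph{pairing difference} $\vec{\mu}(\bm{x})=(\mu^{(p)}(\bm{x}))_p$, it defines two arrays over $4^q$-QAM:
\begin{equation}\label{eq:FG}
\begin{aligned}
F(\bm{x})&=\sum_{p=0}^{q-1}2^{q-1-p}\,\xi^{f(\bm{x})+s^{(p)}(\bm{x})},\\
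G(\bm{x})&=\sum_{p=0}^{q-1}2^{q-1-p}\,\xi^{f(\bm{x})+s^{(p)}(\bm{x})+\mu^{(p)}(\bm{x})}.
\end{aligned}
\end{equation}
The offsets are made from two ingredients.

\begin{definition}[Set $\mathcal{C}$]
$\mathcal{C}=\{(d_0,d_1,d_2)\in\Z_4^3: 2d_0+d_1+d_2=0\}$.
\end{definition}

\begin{definition}[NSGIP \cite{Liu}]\label{def:Q}
Let $b_r,b'_r\in\Z_4$ for $0\le r<q_0$, with $b_0=b'_0=0$, and put
\[
Q_0=\sum_{r=0}^{q_0-1}2^{q_0-1-r}\xi^{b_r},\qquad
Q_1=\sum_{r=0}^{q_0-1}2^{q_0-1-r}\xi^{b'_r}.
\]
Then $(Q_0,Q_1)$ is a non-symmetrical Gaussian integer pair (NSGIP) if $|Q_0|=|Q_1|$ and $Q_0\notin\{Q_1,\overline{Q_1}\}$.
\end{definition}

Note that $Q_0\ne0$, since its first weight exceeds the sum of the others.

\section{Main Results}

We state Theorems 1 and 2 of \cite{WXG} in a common notation. Let $q=q_0q_1\cdots q_t$ with $q_k\ge2$ for $1\le k\le t$. The first construction has $q_0=1$ and the second has $q_0\ge3$. Put $N_0=1$ and $N_k=q_0\cdots q_{k-1}$. Each $p$ with $0\le p<q$ has a unique mixed radix expansion
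\[
p=\sum_{k=0}^t\rho_k(p)N_k,\qquad 0\le\rho_k(p)<q_k.
\]

\begin{definition}[$\vec{d}$-vectors]
For $1\le k\le t$ and $0\le r<q_k$, choose a triple $(d_0^{(k,r)},d_1^{(k,r)},d_2^{(k,r)})\in\mathcal{C}$, equal to $(0,0,0)$ when $r=0$. For $i=0,1,2$, let $\vec{d}_i^{\,(k)}$ be the vector with $p$-th entry $d_i^{(k,\rho_k(p))}$.
\end{definition}

Choose positions $\omega_1,\dots,\omega_t\in\{0,1,\dots,m\}$, and set
\begin{align*}
\vec{s}_0(\bm{x})&=\sum_{k=1}^t\Bigl(\vec{d}_0^{\,(k)}+\vec{d}_1^{\,(k)}x_{\pi(\omega_k)}+\vec{d}_2^{\,(k)}x_{\pi(\omega_k+1)}\Bigr),\\
\vec{\mu}_A(\bm{x})&=2x_{\pi(1)}\cdot\vec{1}+\sum_{k:\,\omega_k=0}\vec{d}_1^{\,(k)},\\
\vec{\mu}_B(\bm{x})&=2x_{\pi(m)}\cdot\vec{1}+\sum_{k:\,\omega_k=m}\vec{d}_2^{\,(k)}.
\end{align*}
In \cite{WXG} the positions are distinct, so the last two sums have at most one term each. We do not need this restriction.

\subsection{The First Construction}

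\begin{theorem}[Wang, Xue and Gong]\label{thm:1}
Let $q_0=1$, let $\vec{s}=\vec{s}_0$, and let $\vec{\mu}$ be $\vec{\mu}_A$ or $\vec{\mu}_B$. For every standard GBF $f$, the pair \eqref{eq:FG} is a GAP, and hence a GCP of length $2^m$ over $4^q$-QAM.
\end{theorem}

The generalized cases I--III arise for $t=1$.

\subsection{The Second Construction}

Given an NSGIP as in Definition \ref{def:Q}, let $\vec{b}$ and $\vec{b}'$ be the vectors with $p$-th entries $b_{\rho_0(p)}$ and $b'_{\rho_0(p)}$.

\begin{theorem}[Wang, Xue and Gong]\label{thm:2}
Let $q_0\ge3$, let $\vec{\mu}$ be $\vec{\mu}_A$ or $\vec{\mu}_B$, and let the offset be one of the following.
\begin{itemize}
\item Case (a): with $2\le\upsilon\le m-1$,
\[
\vec{s}(\bm{x})=\vec{s}_0(\bm{x})+\vec{b}+(\vec{b}'-\vec{b})x_{\pi(\upsilon)}.
\]
\item Case (b): with $1\le\upsilon_1\le m-2$ and $\upsilon_1+2\le\upsilon_2\le m$,
\[
\vec{s}(\bm{x})=\vec{s}_0(\bm{x})+\vec{b}+(\vec{b}'-\vec{b})x_{\pi(\upsilon_1)}+(-\vec{b}'-\vec{b})x_{\pi(\upsilon_2)}.
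\]
\end{itemize}
For every standard GBF $f$, the pair \eqref{eq:FG} is a GAP, and hence a GCP of length $2^m$ over $4^q$-QAM.
\end{theorem}

The generalized cases IV--V arise for $t=0$. The next two sections prove both theorems.

\section{Product Form of the Arrays}

Write $u_j=x_{\pi(j)}$ for $1\le j\le m$, and replace the two fake variables in the offset by free bits $u_0$ and $u_{m+1}$. For $\bm{u}=(u_0,\dots,u_{m+1})\in\{0,1\}^{m+2}$, put $h(\bm{u})=\sum_{j=0}^m u_ju_{j+1}$ and
\begin{equation}\label{eq:Phi}
\Phi(\bm{u})=(-1)^{h(\bm{u})}\;\xi^{c_0+\sum_{j=1}^m c_{\pi(j)}u_j}\sum_{p=0}^{q-1}2^{q-1-p}\,\xi^{s^{(p)}(\bm{u})}.
\end{equation}
Raising $u_0$ from $0$ to $1$ adds $\vec{\mu}_A$ to $2h\cdot\vec{1}+\vec{s}$, and raising $u_{m+1}$ adds $\vec{\mu}_B$. Therefore
\begin{equation}\label{eq:slices}
F(\bm{x})=\Phi(0,u_1,\dots,u_m,0),\qquad
G(\bm{x})=
\begin{cases}
\Phi(1,u_1,\dots,u_m,0),&\vec{\mu}=\vec{\mu}_A,\\
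\Phi(0,u_1,\dots,u_m,1),&\vec{\mu}=\vec{\mu}_B.
\end{cases}
\end{equation}

\begin{lemma}\label{lem}
In both constructions,
\begin{equation}\label{eq:prod}
\Phi(\bm{u})=(-1)^{h(\bm{u})}\cdot\gamma\prod_{j=1}^m\lambda_j^{u_j}\cdot\prod_{k=1}^tW_k(u_{\omega_k},u_{\omega_k+1}),
\end{equation}
where $\gamma\in\C$, $|\lambda_j|=1$, and the functions $W_k:\{0,1\}^2\to\C$ satisfy
\begin{equation}\label{eq:sym}
W_k(1-\alpha,1-\beta)=\overline{W_k(\alpha,\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
Both $q-1-p=\sum_{k=0}^t(q_k-1-\rho_k(p))N_k$ and $s^{(p)}(\bm{u})$ are sums of terms that each depend on one digit of $p$. The digits range independently, so the sum over $p$ in \eqref{eq:Phi} is a product of $t+1$ sums, one for each digit.

For $1\le k\le t$, the digit $\rho_k$ gives $W_k(u_{\omega_k},u_{\omega_k+1})$, where
\[
W_k(\alpha,\beta)=\sum_{r=0}^{q_k-1}2^{(q_k-1-r)N_k}\,\xi^{d_0^{(k,r)}+d_1^{(k,r)}\alpha+d_2^{(k,r)}\beta}.
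\]
For each $r$, the exponents of $\xi$ at $(\alpha,\beta)$ and at $(1-\alpha,1-\beta)$ add up to $2d_0^{(k,r)}+d_1^{(k,r)}+d_2^{(k,r)}=0$. This proves \eqref{eq:sym}.

The digit $\rho_0$ gives $1$ in Theorem \ref{thm:1}. In Case (a) it gives $Q_0,Q_1$ at $u_\upsilon=0,1$. In Case (b) it gives $Q_0,Q_1,\overline{Q_1},\overline{Q_0}$ at $(u_{\upsilon_1},u_{\upsilon_2})=(0,0),(1,0),(0,1),(1,1)$. Since $Q_1\overline{Q_1}=Q_0\overline{Q_0}$, these two factors are respectively
\[
Q_0\,(Q_1/Q_0)^{u_\upsilon}
\qquad\text{and}\qquad
Q_0\,(Q_1/Q_0)^{u_{\upsilon_1}}\,(\overline{Q_1}/Q_0)^{u_{\upsilon_2}}.
\]
Both ratios have modulus $1$. Multiplying by $\xi^{c_0}\prod_j(\xi^{c_{\pi(j)}})^{u_j}$ gives a factor of the required form $\gamma\prod_j\lambda_j^{u_j}$.
\end{proof}

\section{Pairing the Correlation Terms}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
We use only \eqref{eq:slices}--\eqref{eq:sym}. Reversing the order of $u_0,\dots,u_{m+1}$ preserves the form of \eqref{eq:prod} and \eqref{eq:sym} and exchanges the two choices of $G$ in \eqref{eq:slices}. So we may assume $G(\bm{x})=\Phi(1,u_1,\dots,u_m,0)$.

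Fix $\bm{\tau}\ne\bm{0}$. Then
\begin{equation}\label{eq:sum}
C_F(\bm{\tau})+C_G(\bm{\tau})=\sum\Phi(\bm{u}')\overline{\Phi(\bm{u})},
\end{equation}
where the sum runs over the pairs $(\bm{u},\bm{u}')$ with
\[
u'_0=u_0,\qquad u'_j-u_j=\tau_{\pi(j)}\quad(1\le j\le m),\qquad u'_{m+1}=u_{m+1}=0.
\]
Let $n\in\{1,\dots,m\}$ be least with $\tau_{\pi(n)}\ne0$, so that $\bm{u}$ and $\bm{u}'$ first differ at bit $n$. Complement the bits $0,\dots,n-1$ of both strings, and call the results $\hat{\bm{u}}$ and $\hat{\bm{u}}'$. This is an involution without fixed points on the pairs in \eqref{eq:sum}. It satisfies
\begin{equation}\label{eq:swap}
\hat{u}'_j=1-u_j,\qquad \hat{u}_j=1-u'_j\qquad(0\le j\le n).
\end{equation}
Indeed, for $j<n$ the two bits are equal and are complemented, while for $j=n$ they are opposite and are kept. We now follow each factor of \eqref{eq:prod} in the term $\Phi(\bm{u}')\overline{\Phi(\bm{u})}$.

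\begin{enumerate}
\item \emph{The sign is reversed.} The strings agree before bit $n$, and $u_n+u'_n=1$. Hence
\[
h(\bm{u})+h(\bm{u}')\equiv u_{n-1}+\sum_{j=n}^m(u_ju_{j+1}+u'_ju'_{j+1})\pmod 2.
\]
The involution changes $u_{n-1}$ and nothing else on the right.

\item \emph{The linear phase is preserved.} It contributes $|\gamma|^2\prod_j\lambda_j^{u'_j-u_j}$, which depends only on $\bm{\tau}$.

\item \emph{The contribution of each $W_k$ is preserved.} Write $W(\bm{u})=W_k(u_{\omega_k},u_{\omega_k+1})$. If $\omega_k\ge n$, neither argument changes. If $\omega_k<n$, then \eqref{eq:swap} applies to both arguments, and \eqref{eq:sym} gives
\[
W(\hat{\bm{u}}')\,\overline{W(\hat{\bm{u}})}=\overline{W(\bm{u})}\,W(\bm{u}').
\]
\end{enumerate}
The terms of \eqref{eq:sum} therefore cancel in pairs, and $\{F,G\}$ is a GAP.
\end{proof}

\begin{example}
In Theorem \ref{thm:1}, take $q=2\times2$, $m=2$, $\pi$ the identity, $f=2x_1x_2$ and $(\omega_1,\omega_2)=(1,0)$. For $r=1$, choose the triple $(0,1,3)$ when $k=1$ and $(1,1,1)$ when $k=2$. Then $W_1(\alpha,\beta)=2+\xi^{\alpha+3\beta}$ and $W_2(\alpha,\beta)=4+\xi^{1+\alpha+\beta}$. With $\vec{\mu}=\vec{\mu}_A$ we obtain
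\[
F=(12+3\xi,\ 6+3\xi,\ 9-2\xi,\ -9),\qquad
G=(9,\ -9-2\xi,\ 6-3\xi,\ 12-3\xi).
\]
At $\bm{\tau}=(0,1)$ we have $n=2$, and the paired terms are
\[
F(2)\overline{F(0)}=102-51\xi=-G(3)\overline{G(1)},\qquad
F(3)\overline{F(1)}=-54+27\xi=-G(2)\overline{G(0)}.
\]
Complementing only bit $n-1$, as in the polyphase case, would match the two terms of $F$, and these do not cancel.
\end{example}

\section{Concluding Remarks}

We have proved both constructions of \cite{WXG} for all their parameters and both pairing differences, including the assertion that the sequences are projections of GAPs of size $2\times\cdots\times2$. The enumerations in \cite[Section 4]{WXG} depend only on the statements of the two theorems, and we do not repeat them. Table \ref{tab} shows what takes the place of each part of the original proof.

\begin{table}[ht]
\centering
\caption{Comparison of the two proofs}\label{tab}
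\medskip
\begin{tabular}{|p{0.54\textwidth}|p{0.36\textwidth}|}
\hline
Step in \cite{WXG} & Counterpart here\\ \hline\hline
Generating functions and the PU criterion (Theorem 4) & The pairing in Section 5\\ \hline
Three families of PU matrices and their decompositions (Lemma 1, Theorems 5 and 6) & The scalar identity \eqref{eq:prod}\\ \hline
Extraction of GBFs from matrix products (Theorems 7 and 8, Corollary 1, Appendices A and B) & Not needed\\ \hline
Transfer to arbitrary $\pi$ and $c_j$ (Theorem 3) & No separate step\\ \hline
\end{tabular}
\end{table}

After Lemma \ref{lem}, one could instead arrange the factors into unitary matrices and appeal to the generator of \cite{BS13,BS18}. A complete proof along that route needs the recursion behind the generator, in a form valid for arrays or for every $\pi$. Section 5 replaces this by three checks on a single term.

The argument also shows which hypotheses matter. Of the NSGIP conditions, only $|Q_0|=|Q_1|$ is used. The positions $\omega_k$ may coincide, and $\upsilon,\upsilon_1,\upsilon_2$ may be any elements of $\{1,\dots,m\}$.

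\end{document}
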